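\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rest}{{\restriction}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fil}{{\rm fil}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\vare}{\varepsilon}
\newcommand{\gdl}{{\mathfrak d}_\lambda}
\newcommand{\cFl}{{\mathcal F}_\lambda}
\newcommand{\bqz}{{\mathbb Q}^0_\lambda}
\begin{document}

\title{Near coherence of very reasonable ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
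\subjclass{Primary 03E35; Secondary 03E05}

\begin{abstract}
We solve a problem of Shelah by showing that, consistently, an inaccessible cardinal $\lambda$ carries very reasonable ultrafilters and any two of them are nearly coherent. The number of their near coherence classes can in fact be any non-zero cardinal below $\lambda$. We also prove in ZFC that one very reasonable ultrafilter with a generating system of size $\lambda^+$ produces $\lambda^{++}$ classes.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Blass and Shelah \cite{BS}, it is consistent that any two non-principal ultrafilters on $\omega$ have the same image under some finite-to-one non-decreasing function. In \cite{Sh830} Shelah proposed to carry this and other theorems about $\omega$ over to an uncountable regular cardinal $\lambda$. A literal transfer is impossible, since distinct ultrafilters extending the club filter are never nearly coherent. He introduced the \emph{weakly reasonable} ultrafilters, whose quotients stay away from the club filter, and among them the \emph{very reasonable} ones, which take the place of $P$-points. Two of his questions concern their quotients.
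\begin{enumerate}
\item[(a)] Can there be a very reasonable ultrafilter on $\lambda$ which is nearly coherent with all very reasonable ultrafilters? (\cite[Problem 4.2]{Sh830})
\item[(b)] Can every uniform ultrafilter on $\lambda$ have a quotient which is normal or very reasonable? (The strong form of \cite[Problem 4.3]{Sh830})
\end{enumerate}
The case $\kappa=1$ of our main theorem answers (a) positively.

\begin{theorem}\label{main}
Let $\lambda$ be strongly inaccessible, $2^\lambda=\lambda^+$, and let $\kappa$ be a cardinal with $1\le\kappa<\lambda$. Some $({<}\lambda)$-complete, cofinality preserving forcing notion forces that $\gdl=\lambda^+$, $2^\lambda=\lambda^{++}$, and that the very reasonable ultrafilters on $\lambda$ lie in exactly $\kappa$ near coherence classes.
\end{theorem}

The second theorem shows that the first cannot be improved in two natural directions. It also answers (b) negatively above $\beth_\omega$.

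\begin{theorem}\label{zfc}
Let $\lambda$ be an uncountable regular cardinal.
\begin{enumerate}
\item If some very reasonable ultrafilter on $\lambda$ has a $({<}\lambda^+)$-directed generating system of size $\lambda^+$, then there are $\lambda^{++}$ very reasonable ultrafilters no two of which are nearly coherent.
\item If $\lambda>\beth_\omega$, then the reasonable ultrafilters lie in more than $\gdl$ classes, and some weakly reasonable ultrafilter has no normal and no very reasonable quotient.
\end{enumerate}
\end{theorem}

On $\omega$, a model with a unique $P$-point up to isomorphism is obtained by preserving one $\aleph_1$-generated ultrafilter and destroying the others \cite[XVIII, \S4]{Shf}. Ros{\l}anowski and Shelah \cite{RS890} developed the corresponding preservation theory for inaccessible $\lambda$, and obtained generating systems of size $\lambda^+<2^\lambda$. Theorem \ref{zfc}(1) shows that this route cannot lead to (a). The surviving ultrafilters have to keep acquiring generators, so we add them by the same forcing that destroys the other classes.

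Two earlier ideas enter the proof. Destroying ultrafilters by changing the parity of a Silver generic goes back to Chodounsk\'y and Guzm\'an \cite{CG}. Their recent paper with Verner \cite{CGV} also considers, on $\omega$, a forcing which destroys the $P$-points not nearly coherent with a given filter. Treating finitely many nodes of a condition at a time, and then taking an ultrafilter limit, comes from \cite{RS890}.

The first section collects combinatorial facts. The forcing is defined in the second, the generic ultrafilters are studied in the third, and the fourth excludes all other classes. Theorem \ref{zfc} is proved in the fifth section, and the last one lists some questions.
\medskip

\noindent{\bf Notation:}\quad As in \cite{Sh830}, $q\le r$ means that $r$ is the stronger condition. Names carry a dot.
\begin{enumerate}
\item $\lambda$ is regular and uncountable, and $\gdl$ is the dominating number of ${}^\lambda\lambda$.
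\item For a club $C\subseteq\lambda$ we put $\alpha^C=\min(C\setminus(\alpha+1))$. The intervals $[\delta,\delta^C)$, $\delta\in C$, are the \emph{$C$-blocks}. Unions of $C$-blocks are \emph{$C$-saturated}.
\item A \emph{point} of a bounded interval is a non-principal ultrafilter on it. An ultrafilter on a subset of $\lambda$ is identified with the ultrafilter it generates on $\lambda$.
\item For a set $X$ of ultrafilters, $x\in\cl(X)$ means that each member of $x$ belongs to some member of $X$. For an ultrafilter $e$ on the index set, $\lim_e x_i=\{A:\{i:A\in x_i\}\in e\}$.
\end{enumerate}

\section{Quotients and near coherence}

We recall the notions of \cite{Sh830} and derive the two properties of very reasonable ultrafilters on which the proof rests.

\begin{definition}
Let $D,D'$ be uniform ultrafilters on $\lambda$.
\begin{enumerate}
\item $\cFl$ is the set of non-decreasing unbounded functions from $\lambda$ to $\lambda$. The \emph{quotients} of $D$ are the ultrafilters $D/f=\{A:f^{-1}(A)\in D\}$, $f\in\cFl$. We call $D,D'$ \emph{nearly coherent} if $D/f=D'/f$ for some $f\in\cFl$.
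\item $D$ is \emph{weakly reasonable} if for every $g\in{}^\lambda\lambda$ there is a club $C$ with $\bigcup_{\delta\in C}[\delta,g(\delta))\notin D$.
\item An element $p$ of $\bqz$ consists of a club $C^p$ of limit ordinals and an ultrafilter $d^p_\delta$ on each $C^p$-block $[\delta,\delta^{C^p})$. The filter $\fil(p)$ consists of the sets belonging to $d^p_\delta$ for all large $\delta\in C^p$. We write $p\le^0p'$ for $\fil(p)\subseteq\fil(p')$.
\item A \emph{generating system} for $D$ is a $\le^0$-directed set $G^*\subseteq\bqz$ with $D=\bigcup_{p\in G^*}\fil(p)$. A weakly reasonable $D$ is \emph{reasonable} if it has a generating system, and \emph{very reasonable} if it has a $({<}\lambda^+)$-directed one.
\end{enumerate}
\end{definition}

In \cite{RS890} the $d^p_\delta$ are required to be non-principal. Our results hold with either convention: the systems we construct have this property, and we never assume it of a given system. We use the following facts from \cite[\S\S1--3]{Sh830}; for (F2) see also \cite[\S1]{RS890}.
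\begin{enumerate}
\item[(F1)] Quotients of weakly reasonable ultrafilters are weakly reasonable. A weakly reasonable ultrafilter is regular, that is, it has $\lambda$ members such that each ordinal lies in only finitely many of them.
\item[(F2)] Every directed subset of $\bqz$ of size at most $\lambda$ has an upper bound.
\item[(F3)] A $({<}\aleph_1)$-directed generating system of a weakly reasonable ultrafilter has size at least $\gdl$.
\end{enumerate}

\begin{observation}\label{easy}
\begin{enumerate}
\item $D,D'$ are nearly coherent if and only if they contain the same $C$-saturated sets for some club $C$. The same then holds for every club almost contained in $C$. Hence near coherence is an equivalence relation, and it preserves weak reasonability.
\item Let $x_i$ be a point of $I_i$ for $i<\lambda$, where $I_i$ lies below $I_j$ for $i<j$. Then the sets belonging to $x_i$ for all large $i$ form $\fil(p)$ for some $p\in\bqz$.
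\end{enumerate}
\end{observation}

\begin{proof}
(1) The non-empty fibres of a function in $\cFl$ are the blocks of a club, and every club containing $0$ arises in this way.

(2) We may assume that the right endpoints of the $I_i$ are limit ordinals. Let $C^p$ be the closure of the set of these endpoints. Each $C^p$-block contains exactly one $I_i$.
\end{proof}

\begin{lemma}\label{diag}
Let $D$ be very reasonable and $A_\xi\in D$ for $\xi<\lambda$. There is a club such that each club $C$ contained in it has the following property.
\begin{enumerate}
\item[$(\circledast)$] If $\rho\in{}^\lambda\lambda$ is constant on each $C$-block $[\delta,\delta^C)$, with value below $\delta$, then $\{\alpha:\alpha\in A_{\rho(\alpha)}\}\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p$ with $\{A_\xi:\xi<\lambda\}\subseteq\fil(p)\subseteq D$. Let $A_\xi\in d^p_\delta$ for all $\delta\ge\vare(\xi)$. If $C\subseteq C^p$ consists of ordinals closed under $\xi\mapsto\vare(\xi)$, then the set in $(\circledast)$ belongs to $d^p_\delta$ for every $\delta\ge\min C$.
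\end{proof}

The next argument is a variant of Kunen's proof that OK points are weak $P$-points \cite{Ku}.

\begin{lemma}\label{weakP}
Let $2^\kappa\le\lambda$, let $D$ be very reasonable and let $C$ be a club. Suppose that for each $k<\kappa$ we have an ultrafilter $E_k$ and a $C$-saturated set $A_k\in D\setminus E_k$. Then some $C$-saturated member of $D$ belongs to no $E_k$.
\end{lemma}

\begin{proof}
Choose $p$ with $\{A_k:k<\kappa\}\subseteq\fil(p)\subseteq D$, and let $C'=C\cap C^p$. By (F1) there are $C'$-saturated sets $B_a\in D$, $a\in{}^\kappa2$, such that each ordinal lies in only finitely many of them. Let $\Delta(a,b)$ be the first coordinate at which $a$ and $b$ differ, and put
\[Y=\{\alpha\ge\min C':\ \alpha\in A_{\Delta(a,b)}\text{ whenever }a\ne b\text{ and }\alpha\in B_a\cap B_b\}.\]
On each $C'$-block, $Y$ is a finite intersection of sets $A_k$. So $Y$ is $C$-saturated and, as $\kappa<\lambda$, it belongs to $\fil(p)$.

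Let $T_k=\{a:Y\cap B_a\in E_k\}$. Since $A_k\notin E_k$, no distinct $a,b\in T_k$ have $\Delta(a,b)=k$. We can therefore define $a\in{}^\kappa2$ recursively so that no member of $T_k$ extends $a\rest(k+1)$. The set $Y\cap B_a$ is as required.
\end{proof}

\section{The forcing notion}

In this section and the next two, $\lambda$ and $\kappa$ are as in Theorem \ref{main}, $\theta=\lambda^{++}$, and $k$ ranges over $\kappa$.

A condition has two layers. Its \emph{pins} restrict the generic object as in an iteration of Silver forcing. Its \emph{rules} are recommendations, which the generic object follows only from time to time. The new ultrafilters will concentrate on the blocks where it does so.

A \emph{row} is a function $v$ on $\lambda$ with $v(\alpha)\in{}^{\alpha+1}2$. Its values are \emph{letters}, and a letter which is constantly zero is \emph{blank}. A \emph{partial row} is a restriction of a row. An \emph{array} is a sequence $y=\langle y_\zeta:\zeta<\theta\rangle\in\bV$ of rows, viewed as a function on the set $\theta\times\lambda$ of \emph{places}. A function of $y$ which depends only on certain places will also be applied to partial arrays covering those places.

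A \emph{rule for $\zeta$ on $[\gamma,\gamma')$} assigns to each array $y$ a partial row $s(y)$ with domain $[\gamma,\gamma')$, depending only on the rows below $\zeta$ and on $y_\zeta\rest\gamma$. The array \emph{follows} $s$ if $s(y)\subseteq y_\zeta$. Rules for $\zeta$ on consecutive intervals can be \emph{concatenated}: apply them in turn, supplying each with the letters produced by the earlier ones. An array follows the concatenation exactly when it follows all the pieces.

\begin{definition}\label{cond}
{\bf A condition $q\in\bbP$} consists of the following data.
\begin{enumerate}
\item[(a)] A club $C^q$ of non-zero limit ordinals. We write $\delta^q=\delta^{C^q}$ and $Z^q_\delta=[\delta,\delta^q)$.
\item[(b)] A $\subseteq$-increasing sequence $\langle S^q_\delta:\delta\in C^q\rangle$ of subsets of $\theta$ of size less than $\lambda$. We put $S^q=\bigcup_\delta S^q_\delta$ and $S^q_{<\gamma}=\bigcup_{\delta<\gamma}S^q_\delta$. An index $\zeta\in S^q$ is \emph{born} at the first $\delta$ with $\zeta\in S^q_\delta$.
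\item[(c)] For each $\zeta\in S^q$ and each array $y$, a partial row $q(\zeta,y)$, the \emph{pins}. If $\zeta$ is born at $\delta_0$, its domain includes $[0,\delta_0)$ and is disjoint from $C^q\setminus(\delta_0+1)$. If $\zeta\in S^q_\delta$, then $q(\zeta,y)\rest\delta^q$ depends only on $(S^q_\delta\cap\zeta)\times\delta^q$.
\item[(d)] For each $k$ and $\delta\in C^q$, a point $x^{q,k}_\delta$ of $Z^q_\delta$, and for each $\zeta\in S^q_\delta$ a rule $s^{q,k}_{\delta,\zeta}$ for $\zeta$ on $Z^q_\delta$. The value $s^{q,k}_{\delta,\zeta}(y)$ extends $q(\zeta,y)\rest Z^q_\delta$, and depends only on $(S^q_\delta\cap\zeta)\times\delta^q$ and on $y_\zeta\rest\delta$.
\end{enumerate}
An array $y$ \emph{obeys} $q$ if $q(\zeta,y)\subseteq y_\zeta$ for all $\zeta\in S^q$. It \emph{$k$-follows $q$ at $\delta$} if it follows $s^{q,k}_{\delta,\zeta}$ for all $\zeta\in S^q_\delta$.

{\bf The order} is defined by: $q\le r$ if and only if the following hold.
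\begin{enumerate}
\item[(i)] $C^r\subseteq C^q$, and $S^r_\delta\cap S^q=S^q_{<\delta^r}$ for $\delta\in C^r$.
\item[(ii)] Every array obeying $r$ obeys $q$. Moreover $q(\zeta,y)\rest[\min C^r,\lambda)\subseteq r(\zeta,y)$ for all $\zeta\in S^q$ and all arrays $y$.
\item[(iii)] For $\delta\in C^r$, $\zeta\in S^q_\delta$ and all $k,y$,
\[r(\zeta,y)\rest Z^q_\delta=q(\zeta,y)\rest Z^q_\delta\quad\text{and}\quad s^{r,k}_{\delta,\zeta}(y)\rest Z^q_\delta=s^{q,k}_{\delta,\zeta}(y).\]
\item[(iv)] If an array $y$ $k$-follows $r$ at $\delta$, then
\[x^{r,k}_\delta\in\cl\{x^{q,k}_\vare:\vare\in C^q\cap Z^r_\delta\text{ and $y$ $k$-follows $q$ at }\vare\}.\]
\end{enumerate}
For $\beta\le\theta$ let $\bbP_\beta=\{q:S^q\subseteq\beta\}$. The condition $q\rest\beta$ is obtained from $q$ by discarding the rows with index at least $\beta$.
\end{definition}

Transitivity is checked clause by clause. Note that (iv) concerns all arrays, whether or not they obey $r$.

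For $\gamma<\gamma'$ in $C^q$ and $\zeta\in S^q$, the \emph{standard $k$-rule} of $q$ for $\zeta$ on $[\gamma,\gamma')$ is the concatenation of the rules $s^{q,k}_{\delta,\zeta}$, $\delta\in C^q\cap[\gamma,\gamma')$. On blocks before the birth of $\zeta$ we use the pins instead, which are total there.

Let $\gamma\in C^q$, $\gamma>\min C^q$. A \emph{history of $q$ at $\gamma$} is the restriction $h$ to $S^q_{<\gamma}\times\gamma$ of an array obeying $q$. The condition $q|h$ has the club $C^q\setminus\gamma$ and keeps the data of $q$, except that for $\zeta\in S^q_{<\gamma}$ the pins below $\gamma$ are replaced by $h_\zeta$.

\begin{observation}\label{basic}
\begin{enumerate}
\item There are fewer than $\lambda$ histories at $\gamma$. We have $q\le q|h$, and the arrays obeying $q|h$ are those which obey $q$ and extend $h$.
\item If $q\le r$, $\zeta\in S^q$, and $y$ obeys $r\rest\zeta$, then $q(\zeta,y)\subseteq r(\zeta,y)$.
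\item Let $q\le r$, let $g$ be a history of $r$ at $\gamma'$, and let $\gamma\in C^q$ with $\min C^q<\gamma\le\gamma'$. Then $g$ restricts to a history $h$ of $q$ at $\gamma$, and $q|h\le r|g$.
\item For all $k$ and $\delta\in C^q$, some history at $\delta^q$ $k$-follows $q$ at $\delta$.
\item For each $\zeta<\beta$, the conditions with $\zeta\in S^q$ are dense in $\bbP_\beta$.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (1) and (3) follow from the definitions. Arrays obeying a condition can be built by recursion on $\zeta$, taking for $y_\zeta$ any row that extends the pins. This gives (4). It also gives (2): every row extending $r(\zeta,y)$ must extend $q(\zeta,y)$, and there are at least two letters at each place. For (5), put a new index into all the sets $S_\delta$, pin it to blanks below $\min C^q$, and give it blank rules.
\end{proof}

\begin{lemma}\label{amal}
If $q\le r$, then $q\rest\beta\le r\rest\beta\le r$. If $q\rest\beta\le r\in\bbP_\beta$, then there is a condition $q*r\ge q,r$ with $(q*r)\rest\beta=r$. Consequently $\bbP_\beta$ is a complete subforcing of $\bbP_{\beta'}$ for $\beta\le\beta'$.
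\end{lemma}

\begin{proof}
An array which obeys or follows $r\rest\beta$ can be changed in the rows from $\beta$ on so as to obey or follow $r$. This gives the first assertion.

The condition $q*r$ has the club and the points of $r$, and the sets $S^r_\delta\cup S^q_{<\delta^r}$. Its rows below $\beta$ are those of $r$. For $\zeta\in S^q\setminus\beta$ it has the pins of $q$, with any gaps below $\min C^r$ filled by blanks, and the standard rules of $q$.

Suppose that an array $k$-follows $q*r$ at $\delta$. Then it $k$-follows $r$ at $\delta$. It also $k$-follows $q$ at each $\vare\in C^q\cap Z^r_\delta$ at which it $k$-follows $q\rest\beta$. This gives (iv), and the other clauses are immediate.
\end{proof}

The case $\beta=0$ allows us to \emph{coarsen} $q$ to any club $C\subseteq C^q$. As the $k$-th point of a $C$-block we may take any $x^{q,k}_\vare$ with $\vare$ in that block. If $\min C=\min C^q$, the pins do not change.

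\begin{lemma}\label{limit}
Let $\mu\le\lambda$ be a limit ordinal and let $\langle q_i:i<\mu\rangle$ be increasing in $\bbP_\beta$. Put $C=\bigcap_iC^{q_i}$ and $S_\delta=\bigcup_iS^{q_i}_\delta$ for $\delta\in C$. Suppose that $C$ is unbounded and each $S_\delta$ has size less than $\lambda$; this is automatic if $\mu<\lambda$. Then the sequence has an upper bound $q\in\bbP_\beta$ with $C^q=C$ and $S^q_\delta=S_\delta$.
\end{lemma}

\begin{proof}
We have $\min C=\sup_i\min C^{q_i}$ and $\delta^C=\sup_i\delta^{q_i}$. By (i), $S_\delta\cap S^{q_i}=S^{q_i}_{<\delta^C}$.

On $[\min C,\lambda)$ let $q(\zeta,y)$ be the union of the $q_i(\zeta,y)$, which increase there by (ii). For $\alpha<\min C$ take the value $q_i(\zeta,y)(\alpha)$, where $i$ is least with $\zeta\in S^{q_i}$ and $\alpha<\min C^{q_i}$. Then (c) holds. If $y$ obeys $q$, induction on $\zeta$ using \ref{basic}(2) shows that $q(\zeta,y)=\bigcup_iq_i(\zeta,y)$. So $y$ obeys every $q_i$.

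Fix $\delta\in C$ and $\zeta\in S_\delta$. By (iii), once $\zeta\in S^{q_i}_\delta$, the pins and rules for $\zeta$ on $Z^{q_i}_\delta$ never change again. Hence $s^{q,k}_{\delta,\zeta}(y)=\bigcup_is^{q_i,k}_{\delta,\zeta}(y)$ satisfies (d), and (iii) holds.

Finally let $x^{q,k}_\delta=\lim_ex^{q_i,k}_\delta$, where the ultrafilter $e$ contains all end segments of $\mu$. An array which $k$-follows $q$ at $\delta$ $k$-follows every $q_j$ at $\delta$. So for $j\ge i$ the point $x^{q_j,k}_\delta$ lies in the closure of the set of those $x^{q_i,k}_\vare$, $\vare\in Z^q_\delta$, at which $q_i$ is $k$-followed. The limit lies there too, which is (iv).
\end{proof}

\begin{lemma}\label{step}
Let $q\in\bbP_\beta$, $\delta\in C^q$, and let $\cI\subseteq\bbP_\beta$ be open dense. There is $r\ge q$ such that
\begin{enumerate}
\item $C^r\cap(\delta+1)=C^q\cap(\delta+1)$, and $S^r_\vare=S^q_\vare$ for $\vare<\delta$;
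\item $r|g\in\cI$ for every history $g$ of $r$ at $\delta^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=S^q_\delta\times\delta^q$, and let $\langle h_i:i<\mu\rangle$, $\mu<\lambda$, list the histories of $q$ at $\delta^q$. We build an increasing sequence $\langle q_i:i\le\mu\rangle$ of conditions satisfying (1), with $q_0=q$. We require that all places of $(S^{q_i}_\delta\times\delta^{q_i})\setminus B$ be pinned by $q_i$, for every array. A history of $q_i$ at $\delta^{q_i}$ is then determined by its restriction to $B$. At limit stages we use Lemma \ref{limit}.

Given $q_i$, let $h$ be its history at $\delta^{q_i}$ extending $h_i$. If there is none, put $q_{i+1}=q_i$. Otherwise choose $q'\ge q_i|h$ in $\cI$, choose a history $h'$ of $q'$ at some $\gamma'$, and put $q''=q'|h'\in\cI$. Define $q_{i+1}$ as follows.
\begin{itemize}
\item Its club is $(C^q\cap(\delta+1))\cup C^{q''}$. Its sets, points and rules are those of $q_i$ below $\delta$, and those of $q''$ from $\gamma'$ on.
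\item Its pins are those of $q_i$, together with the pins of $q''$ at all remaining places outside $B$.
\item Its set at $\delta$ is $S^{q'}_{<\gamma'}$, and its points at $\delta$ are those of $q_i$. Its rules at $\delta$ agree with those of $q_i$ on $S^{q_i}_\delta\times Z^{q_i}_\delta$, and produce the pins elsewhere.
\end{itemize}
The pins of $q''$ on $S^{q'}_{<\gamma'}\times\gamma'$ are total and constant. From $\gamma'$ on, the new pins equal those of $q''$, by (ii); in particular $\gamma'$ is unpinned in the rows of $S^{q'}_{<\gamma'}$. Together with (i) for $q_i\le q'$, this shows that $q_{i+1}$ is a condition, that $q_i\le q_{i+1}$, and that our requirement is kept.

An array obeying $q''$ obeys $q_{i+1}$, so $h'$ is the history of $q_{i+1}$ at $\gamma'$ extending $h_i$. Conversely, let $y$ obey $q_{i+1}|h'$. If $y$ obeys $q''\rest\zeta$, then \ref{basic}(2) shows that $q_{i+1}(\zeta,y)$ and $q''(\zeta,y)$ agree outside $B$, while on $B$ the array $y$ agrees with $h'$. By induction on $\zeta$, $y$ obeys $q''$. Thus $q''\le q_{i+1}|h'$.

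Now $r=q_\mu$ satisfies (2), by \ref{basic}(3).
\end{proof}

\begin{proposition}\label{read}
Let $q\in\bbP_\beta$ and let $\cI_\xi\subseteq\bbP_\beta$ be open dense for $\xi<\lambda$. There is $r\ge q$ such that $r|h\in\cI_\xi$ whenever $h$ is a history of $r$ at $\gamma$ and $\xi<\gamma$.
\end{proposition}

\begin{proof}
Put $q_0=q$ and $\gamma_0=\min C^q$. Obtain $q_{\nu+1}$ by applying Lemma \ref{step} to $q_\nu,\gamma_\nu,\cI_\nu$, and let $\gamma_{\nu+1}$ be the successor of $\gamma_\nu$ in $C^{q_{\nu+1}}$. At limit stages use Lemma \ref{limit} and take the supremum of the $\gamma_\nu$. The set attached to $\gamma_\nu$ does not change after stage $\nu+1$. So Lemma \ref{limit} gives an upper bound of the whole sequence, with the club $\{\gamma_\nu:\nu<\lambda\}$. Coarsen it to $\{\gamma_0\}\cup\{\nu:\gamma_\nu=\nu\}$ and apply \ref{basic}(3).
\end{proof}

Let $\dot f$ name a function from $\lambda$ to $\bV$, or a subset of $\lambda$. We say that $q$ \emph{reads} $\dot f$ if $q|h$ decides the restriction of $\dot f$ to $\gamma$ for every history $h$ at every $\gamma$. Conditions reading $\dot f$ are dense by Proposition \ref{read}, and they form an open set by \ref{basic}(3).

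Let $G\subseteq\bbP$ be generic and $G_\beta=G\cap\bbP_\beta$. For $q\in G$ and $\gamma\in C^q$ above $\min C^q$, exactly one history $h$ at $\gamma$ has $q|h\in G$. These histories cohere, by \ref{basic}(3), and their union is the \emph{generic array} $\bar y$. Its rows below $\beta$ are determined by $G_\beta$. Since histories lie in $\bV$, all our definitions concerning bounded parts of arrays apply to $\bar y$.

\begin{corollary}\label{pres}
\begin{enumerate}
\item $\bbP$ is $({<}\lambda)$-complete and $\theta$-cc, and it preserves cofinalities.
\item Every function from $\lambda$ to $\lambda$ in $\bV[G]$ is bounded by one in $\bV$. Hence every club of $\lambda$ contains a club from $\bV$.
\item For $\beta<\theta$ there is a set $N_\beta$ of $\lambda^+$ many $\bbP_\beta$-names whose values include all subsets of $\lambda$ in $\bV[G_\beta]$. If $\beta\le\theta$ and $\cf(\beta)>\lambda$, each subset of $\lambda$ in $\bV[G_\beta]$ belongs to $\bV[G_{\beta'}]$ for some $\beta'<\beta$.
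\item In $\bV[G]$, $\lambda$ is strongly inaccessible, $\gdl=\lambda^+$ and $2^\lambda=\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Completeness follows from Lemma \ref{limit}. Given the sets $S^q_\delta$, a condition is coded by a subset of $\lambda$. So $|\bbP_\beta|\le\lambda^+$ for $\beta<\theta$.

Suppose we are given conditions $q_\beta$ for all $\beta<\theta$ of cofinality $\lambda^+$. By Fodor's lemma there are $\beta<\beta'$ with $q_\beta\rest\beta=q_{\beta'}\rest\beta'$ and $q_\beta\in\bbP_{\beta'}$. These two conditions are compatible by Lemma \ref{amal}. This proves the chain condition.

A condition reading $\dot f$ leaves fewer than $\lambda$ possibilities for each value of $\dot f$. This gives (2) and the preservation of the cofinality $\lambda^+$. A set read by $q$ is computed from the generic rows in $S^q$ and a ground model function on the histories of $q$. Counting these gives (3). Finally, the $\theta$ generic rows are distinct, because any two rows have a common unpinned position. Now (4) follows.
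\end{proof}

\section{The generic ultrafilters}

\begin{definition}
For $q\in G$, let $F^k_q$ consist of the subsets of $\lambda$ which belong to $x^{q,k}_\delta$ for all large $\delta$ at which $\bar y$ $k$-follows $q$. Let $U^k_\beta=\bigcup_{q\in G_\beta}F^k_q$, computed in $\bV[G_\beta]$, and let $U^k=U^k_\theta$.

We say that $q$ \emph{$k$-captures} $\dot A$ if $q$ forces that $\dot A\in x^{q,k}_\delta$ at every $\delta$ at which $\bar y$ $k$-follows $q$.
\end{definition}

By \ref{basic}(4), clause (iv) and density, $\bar y$ $k$-follows each $q\in G$ unboundedly often. So $F^k_q=\fil(p)$ for some $p\in\bqz$, by \ref{easy}(2). Clause (iv) also shows that $F^k_q\subseteq F^k_r$ for $q\le r$ in $G$, and that capturing passes to stronger conditions. Thus $U^k_\beta$ is a proper filter containing the co-bounded sets, and $U^k_\zeta\subseteq U^k_\beta$ for $\zeta\le\beta$.

\begin{lemma}\label{decide}
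Let $\beta\le\theta$ and $k<\kappa$.
\begin{enumerate}
\item If $q\in\bbP_\beta$ forces that $\dot A$ is $U^k_\beta$-positive, then some $r\ge q$ in $\bbP_\beta$ $k$-captures $\dot A$.
\item $\bbP_\beta$ forces that $U^k_\beta$ is an ultrafilter.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$. Since (1) implies (2), we prove (1) assuming (2) for all $\zeta<\beta$. We may suppose that $q$ reads $\dot A$. We omit $k$ from the notation, and $q$ from $S^q$ and $x^q$. Histories are histories of $q$.

A history $g$ at $\vare^q$ is \emph{good} if it follows $q$ at $\vare$ and $q|g\Vdash\dot A\in x_\vare$. Let $H$ be a finite non-empty set of histories at $\gamma$, and let $\vare\in C^q\setminus\gamma$. A \emph{good family over $H$ at $\vare$} assigns to each $h\in H$ a good history $h'\supseteq h$ at $\vare^q$, so that
\begin{enumerate}
\item[$(\otimes)$] for every $\zeta$, if $h_0,h_1\in H$ agree in the rows below $\zeta$, then so do $h_0',h_1'$.
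\end{enumerate}

\begin{claim}\label{family}
Over every such $H$ there is a good family at some $\vare$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $\zeta\le\beta$ and the members of $H$ agree in the rows below $\zeta$. Then $(q|h)\rest\zeta$ is the same for all $h\in H$. In $\bV[G_\zeta]$, let $E(H,\zeta)$ be the union of those blocks $Z^q_\vare$ for which some good family over $H$ at $\vare$ agrees with $\bar y$ in the rows below $\zeta$. We prove by induction on $|H|$ that, for all such $\zeta$,
\[(q|h)\rest\zeta\Vdash_{\bbP_\zeta}\text{``$E(H,\zeta)$ is $U_\zeta$-positive''.}\]
The case $\zeta=0$ gives the Claim. As $\zeta$ decreases, $E(H,\zeta)$ grows and $U_\zeta$ shrinks. So by Lemma \ref{amal} it suffices to treat the largest admissible $\zeta$.

If $|H|=1$, this is $\zeta=\beta$. The set $E(H,\beta)$ is the union of the blocks $Z^q_\vare$, $\vare\ge\gamma$, such that $\bar y$ follows $q$ at $\vare$ and $A\in x_\vare$. Hence the complement of $A\setminus E(H,\beta)$ belongs to $F_q$. Since $A$ is positive, so is $E(H,\beta)$.

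If $|H|>1$, then $\zeta<\beta$ is the first row in which members of $H$ differ. Divide $H$ into classes $H_0,\dots,H_n$ according to that row. Each $E(H_j,\zeta)$ is positive by the inductive hypothesis on $|H|$, so it belongs to the ultrafilter $U_\zeta$. Take good families over the $H_j$ at a common $\vare$, all agreeing with $\bar y$ below $\zeta$. Their union satisfies $(\otimes)$. Therefore $\bigcap_jE(H_j,\zeta)\subseteq E(H,\zeta)$, and the latter set belongs to $U_\zeta$.
\end{proof}

The condition $r$ will be a coarsening of $q$ with the same pins, in which the $k$-th rules and points are replaced by new ones. We define $C^r$ recursively and continuously, starting at $\min C^q$.

Suppose that $\delta\in C^r$ has been reached. Put $\gamma_0=\delta^q$, and list as $\langle H_i:i<\mu\rangle$, $\mu<\lambda$, the finite non-empty sets of histories at $\gamma_0$. We choose an increasing continuous sequence $\langle\gamma_i:i\le\mu\rangle$ in $C^q$, and rules on each $[\gamma_i,\gamma_{i+1})$ which extend the pins. For a history $h$ at $\gamma_0$, let $h^i$ be the history at $\gamma_i$ which extends $h$ and follows the rules chosen on $[\gamma_0,\gamma_i)$. It exists and is unique by recursion on the rows, because a row not present in $h$ is pinned below $\gamma_0$.

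At stage $i$ take a good family over $\{h^i:h\in H_i\}$ at some $\vare_i\ge\gamma_i$, and put $\gamma_{i+1}=\vare_i^q$. The rule for $\zeta$ on $[\gamma_i,\gamma_{i+1})$ acts on an array $y$ as follows.
\begin{itemize}
\item Suppose that $\zeta\in S_{\vare_i}$, and that some member $g$ of the family agrees with $y$ on $(S_{\vare_i}\cap\zeta)\times\gamma_{i+1}$ and on $\{\zeta\}\times\gamma_i$. Then the value is $g_\zeta\rest[\gamma_i,\gamma_{i+1})$.
\item Otherwise the standard rule of $q$ is used.
\end{itemize}
By $(\otimes)$, the value in the first case does not depend on $g$. It extends the pins, since $g$ is a history. In either case a row which follows this rule follows $s^q_{\vare_i,\zeta}$, provided $\zeta\in S_{\vare_i}$. So \emph{every} array following the new rules follows $q$ at $\vare_i$. Each member of the family follows these rules, and hence $h^{i+1}$ is good for $h\in H_i$.

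Put $\delta^r=\gamma_\mu$. The $k$-th rules of $r$ at $\delta$ are the standard ones on $Z^q_\delta$, concatenated with those just chosen. Let $x^r_\delta=\lim_ex_{\vare_i}$, where $e$ is an ultrafilter on $\mu$ containing $\{i:h\in H_i\}$ for each history $h$ at $\gamma_0$. By the previous paragraph (iv) holds, so $r\ge q$.

Suppose that $\bar y$ follows $r$ at $\delta$, and let $h$ be its history at $\gamma_0$. Its history at $\gamma_{i+1}$ is then $h^{i+1}$. Thus $A\in x_{\vare_i}$ whenever $h\in H_i$, and so $A\in x^r_\delta$.
\end{proof}

\begin{proposition}\label{exist}
In $\bV[G]$, each $U^k$ is a very reasonable ultrafilter, and no two of them are nearly coherent.
\end{proposition}

\begin{proof}
Let $\dot q_\xi$, $\xi<\lambda$, be names for members of $G$. The set $\cI_\xi$ of those $t$ which force $\dot q_\xi=q$ for some $q\le t$ is open dense. Take $r\in G$ as in Proposition \ref{read}. If $h$ is the generic history of $r$ at some $\gamma>\xi$, then $F^k_{q_\xi}\subseteq F^k_{r|h}=F^k_r$. So the filters $F^k_q$, $q\in G$, give a $({<}\lambda^+)$-directed generating system for $U^k$.

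Let $C_0\in\bV$ be a club and let $q$ be a condition. After coarsening, $C^q\subseteq C_0$. Choose a club $C\subseteq C^q$ such that $C^q$ has order type greater than $1+\kappa$ in each $C$-block. For $\delta\in C$ let $\vare(\delta,k)$ be the element of $C^q\setminus\delta$ with index $1+k$. Coarsen $q$ to $C$, using the points $x^{q,k}_{\vare(\delta,k)}$. The resulting condition forces
\[\bigcup_{\delta\in C}Z^q_{\vare(\delta,k)}\in U^k\quad\text{for all }k.\]
These sets are $C_0$-saturated and pairwise disjoint, and they avoid $\bigcup_{\delta\in C}[\delta,\delta^{C_0})$. By density and \ref{pres}(2), the $U^k$ are weakly reasonable and no two are nearly coherent.
\end{proof}

\section{There are no other classes}

Together with Corollary \ref{pres} and Proposition \ref{exist}, the following proposition proves Theorem \ref{main}.

\begin{proposition}\label{kill}
In $\bV[G]$, every very reasonable ultrafilter on $\lambda$ is nearly coherent with some $U^k$.
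\end{proposition}

\begin{proof}
Suppose that $q^*$ forces $\dot D$ to be a counterexample.
\medskip

\noindent{\sc Step 1:} \emph{Reflection.}\quad By Lemma \ref{weakP} and passing to a complement, for each club $C\in\bV$ there is in $\bV[G]$ a $C$-saturated set
\[W_C\in\bigcap_{k<\kappa}U^k\setminus D.\]
There are $\lambda^+$ such clubs. By \ref{pres}(3) and the chain condition, we may take the $\dot W_C$ to be $\bbP_{\beta_0}$-names for a single $\beta_0<\theta$, with $q^*\in\bbP_{\beta_0}$.

For each name $\dot A\in\bigcup_{\beta'<\theta}N_{\beta'}$ fix a maximal antichain deciding ``$\dot A\in\dot D$''. Choose $\beta>\beta_0$ of cofinality $\lambda^+$ such that $\bbP_\beta$ includes the antichains of all names in $\bigcup_{\beta'<\beta}N_{\beta'}$. Then there is a $\bbP_\beta$-name $\dot D_\beta$ which $q^*$ forces to equal $D\cap\bV[G_\beta]$. By \ref{decide}(2), $q^*$ also forces $W_C\in U^k_\beta$ for all $k$ and $C$.
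\medskip

\noindent{\sc Step 2:} \emph{The sets to be diagonalized.}\quad Fix in $\bV$ a function ${\rm par}$ which assigns $0$ or $1$ to each $2$-valued function on a bounded interval of $\lambda$, and which changes whenever exactly one value is changed. (Choose representatives modulo finite differences, and count the differences modulo $2$.) For a row $v$ and $\xi<\alpha$ put
\[X_\xi(v,\alpha)={\rm par}\big(\langle v(\nu)(\xi):\xi\le\nu<\alpha\rangle\big).\]
In $\bV[G]$ let $e_\xi\in2$ be such that
\[A_\xi=\{\alpha>\xi:X_\xi(\bar y_\beta,\alpha)=e_\xi\}\in D.\]
By Lemma \ref{diag}, \ref{pres}(2) and coarsening, we can choose $q\ge q^*$ such that
\begin{itemize}
\item $q$ forces $(\circledast)$ for the club $C^q$ and the sets $A_\xi$;
\item $\beta$ is born at $\min C^q$;
\item $q$ reads $\langle e_\xi:\xi<\lambda\rangle$.
\end{itemize}

\noindent{\sc Step 3:} \emph{Pairs with equal signs.}\quad Let $\hat q(\zeta,y)$ be the row obtained from $q(\zeta,y)$ by filling all gaps with blanks. Fix $\delta\in C^q$, and let $\mu$ be the number of histories of $q$ at $\delta^q$. Choose $\tau=\tau(\delta)\in C^q$ with $|[\delta^q,\tau)|>2^\mu$. Call a history $h$ of $q$ at $\tau$ \emph{$\delta$-idle} if $h_\zeta$ agrees with $\hat q(\zeta,h)$ on $[\delta^q,\tau)$ for all $\zeta\in S^q_{<\tau}\setminus\beta$.

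Let $u$ be a history of $q\rest\beta$ at $\tau$. A $\delta$-idle history extending $u$ is determined by its restriction to $S^q_\delta\times\delta^q$, so there are at most $\mu$ of them. Each decides $e_\xi$ for all $\xi<\tau$. Hence there are distinct $\xi=\xi(\delta,u)$ and $\xi'=\xi'(\delta,u)$ in $[\delta^q,\tau)$ such that
\begin{enumerate}
\item[$(\odot)$] $q|h\Vdash e_\xi=e_{\xi'}$ for every $\delta$-idle history $h\supseteq u$.
\end{enumerate}

\noindent{\sc Step 4:} \emph{Extending below $\beta$.}\quad Since $D$ is forced to be weakly reasonable, there are a club $C_1\subseteq C^q$ in $\bV$ and $r_0\ge q\rest\beta$ in $\bbP_\beta$ such that $\tau(\delta)^q<\delta^{C_1}$ for $\delta\in C_1$, and
\[r_0\Vdash R\in\dot D_\beta,\qquad\text{where }R=\bigcup_{\delta\in C_1}[\tau(\delta)^q,\delta^{C_1}).\]
Put $\dot W=\dot W_{C_1}$.

In $\bV[G_\beta]$ we know the row $z=\hat q(\beta,\bar y)$. We also know the pair $\xi_\delta,\xi'_\delta$ attached in Step 3 to the generic history of $q\rest\beta$ at $\tau(\delta)$. For $\alpha\in R$ in the $C_1$-block of $\delta$, put
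\[P(\alpha)=X_{\xi_\delta}(z,\alpha)+X_{\xi'_\delta}(z,\alpha).\]
Sums of bits are taken modulo $2$. Choose $r\ge r_0$ in $\bbP_\beta$ and $c\in2$ such that
\begin{itemize}
\item $r\Vdash\{\alpha\in R:P(\alpha)+c=1\}\in\dot D_\beta$;
\item $C^r\subseteq C_1$ and $r$ reads $\dot W$;
\item $r$ $k$-captures $\dot W$ for every $k$.
\end{itemize}
For the last demand apply \ref{decide}(1) $\kappa$ times, using Lemma \ref{limit} at limit stages.
\medskip

\noindent{\sc Step 5:} \emph{Pinning outside $W$.}\quad Let $\eta\in C^r$ and let $y$ be an array. Call $\delta\in C_1\cap Z^r_\eta$ \emph{marked for $y$} if $g=y\rest(S^r_\eta\times\eta^r)$ is a history of $r$ and
\[r|g\Vdash\dot W\cap[\delta,\delta^{C_1})=\emptyset.\]
In that case $g$ restricts to a history $u$ of $q\rest\beta$ at $\tau(\delta)$. Put $J_\delta=[\delta^q,\delta^{C_1})$.

We modify $q*r$ to a condition $t$. For each marked $\delta$ and each $\zeta\in S^q\setminus\beta$, let $t(\zeta,y)$ agree with $\hat q(\zeta,y)$ on $J_\delta$, with one exception. The place $(\beta,\tau(\delta))$, which $q$ does not pin, receives the letter whose value is $c$ at $\xi(\delta,u)$ and $0$ elsewhere. In the concatenations defining the rules for the rows $\zeta\ge\beta$, the pieces inside a marked $J_\delta$ are replaced by these pins.

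The marks in $Z^r_\eta$ depend only on $S^r_\eta\times\eta^r$, and $S^r_\eta\subseteq\beta$. Rows born after $\eta$ are already pinned on $Z^r_\eta$. No $J_\delta$ meets $Z^q_\eta$. It follows that $t$ is a condition, that $t\rest\beta=r$, and that (i)--(iii) hold for $q$ and $t$.

To check (iv), suppose that $y$ $k$-follows $t$ at $\eta$. Then it $k$-follows $r$ at $\eta$, so
\[x^{t,k}_\eta=x^{r,k}_\eta\in\cl\{x^{q,k}_\vare:\vare\in C^q\cap Z^r_\eta\text{ and $y$ $k$-follows $q\rest\beta$ at }\vare\}.\]
Let $M$ be the union of the marked $C_1$-blocks in $Z^r_\eta$. If $M\neq\emptyset$, then $g$ is a history, and $r|g$ forces both $M\cap\dot W=\emptyset$ and $\dot W\in x^{r,k}_\eta$. So in any case $M\notin x^{r,k}_\eta$, and we may omit the $\vare\in M$ from the displayed set. At the remaining $\vare$, the rows $\zeta\ge\beta$ of $y$ follow the $k$-th rules of $q$. This proves (iv), and hence $t\ge q,r$.
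\medskip

\noindent{\sc Step 6:} \emph{The contradiction.}\quad Let $t\in G$. Consider $\delta\in C_1\setminus\min C^r$ whose $C_1$-block is disjoint from $W$. Since $r$ reads $\dot W$, this $\delta$ is marked for $\bar y$. The generic history of $q$ at $\tau(\delta)$ is therefore $\delta$-idle, and $(\odot)$ gives $e_{\xi_\delta}=e_{\xi'_\delta}$.

On $J_\delta$, the row $\bar y_\beta$ is obtained from $z$ by adding $c$ to the single bit $z(\tau(\delta))(\xi_\delta)$. Since $\delta^q\le\xi_\delta,\xi'_\delta<\tau(\delta)$, every $\alpha\in R$ in this block satisfies
\[X_{\xi_\delta}(\bar y_\beta,\alpha)+X_{\xi'_\delta}(\bar y_\beta,\alpha)=P(\alpha)+c.\]
If moreover $\alpha\in A_{\xi_\delta}\cap A_{\xi'_\delta}$, the left side is $e_{\xi_\delta}+e_{\xi'_\delta}=0$.

Let $\rho$ and $\rho'$ take the values $\xi_\delta$ and $\xi'_\delta$ on $[\tau(\delta)^q,\delta^{C_1})$ for $\delta\in C_1$, and the value $0$ outside $R$. Both are constant on each $C^q$-block, with value below its left endpoint. By $(\circledast)$, $D$-almost every $\alpha$ belongs to $A_{\rho(\alpha)}\cap A_{\rho'(\alpha)}$. Also $D$-almost every $\alpha$ belongs to $R\setminus(W\cup\min C^r)$, and $W$ is $C_1$-saturated. Hence $P(\alpha)+c=0$ for $D$-almost every $\alpha$. This contradicts the choice of $r$ and $c$.
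\end{proof}

\section{Many classes in ZFC}

Here $\lambda$ is again any uncountable regular cardinal. Taking closure points of the members of a dominating family, we get a family $\mathcal C$ of $\gdl$ clubs such that every club almost contains a member of $\mathcal C$.

\begin{proof}[Proof of Theorem \ref{zfc}(1)]
Let $U$ be the given ultrafilter. Its system has a cofinal $\le^0$-increasing sequence $\langle p_j:j<\lambda^+\rangle$, and $\gdl=\lambda^+$ by (F3). Let $\mathcal E$ be a non-empty family of at most $\lambda^+$ uniform ultrafilters. It suffices to find a very reasonable ultrafilter which is nearly coherent with no member of $\mathcal E$.

We build a $\le^0$-increasing sequence $\langle q_j:j<\lambda^+\rangle$ in $\bqz$ with non-principal local ultrafilters. Once $q_j$ is chosen, define $\Phi_j(A)$ for $A\subseteq\lambda$ as follows: it is the union of those $C^{p_j}$-blocks whose index $\nu$ is such that $A$ belongs to the $\nu$-th ultrafilter of $q_j$. Then $\Phi_j$ is a Boolean homomorphism into ${\mathcal P}(\lambda\setminus\min C^{p_j})$. It sends finite sets to $\emptyset$, and $A\in\fil(q_j)$ if and only if $\Phi_j(A)$ is co-bounded.

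At successor stages we treat, one by one, all pairs $(E,C)\in\mathcal E\times\mathcal C$. Shrink $C$ so that $C\subseteq C^{q_j}$. For $l=1,2$ let $W_l$ be the union of the $C$-blocks whose index is a limit ordinal plus $l$. Choose $l$ with $W_l\notin E$, and use \ref{easy}(2) to form $q_{j+1}$ from the points of $q_j$ inside $W_l$. Then $\fil(q_{j+1})$ contains a $C$-saturated set which is not in $E$ and which avoids all $C$-blocks of limit index.

At limit stages of uncountable cofinality use (F2). Suppose that $j=\sup_{n<\omega}j_n$ with the $j_n$ increasing, and let $u$ be a non-principal ultrafilter on $\omega$. For $\delta\in C^{p_j}$ above all $\min C^{p_{j_n}}$ put
\[w_\delta=\big\{A:\{n:\Phi_{j_n}(A)\in d^{p_j}_\delta\}\in u\big\}.\]
This is a non-principal ultrafilter. For each $n$ some bounded $A$ has $\Phi_{j_n}(A)\in d^{p_j}_\delta$, so $w_\delta$ is a point of a bounded interval.

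If $A\in\fil(q_{j_m})$, then the countably many sets $\Phi_{j_n}(A)$, $n\ge m$, have a co-bounded intersection. Hence $A\in w_\delta$ for all large $\delta$. In particular this holds for co-bounded $A$. We can therefore select $\lambda$ of the $w_\delta$ lying in increasing disjoint intervals. They give an upper bound $q_j$.

Let $D=\bigcup_j\fil(q_j)$. To see that $D$ is an ultrafilter, fix $A\subseteq\lambda$. For each $i$ there is $i'$ such that $\fil(p_{i'})$ contains $\Phi_i(A)$ or its complement. Take $j$ of cofinality $\omega$ closed under $i\mapsto i'$. Since $\lambda$ is regular and uncountable, for all large $\delta$ we have
\[\{n:\Phi_{j_n}(A)\in d^{p_j}_\delta\}=\{n:\Phi_{j_n}(A)\in U\}.\]
So $\fil(q_j)$ contains $A$ or its complement. The successor stages ensure that $D$ is weakly reasonable, hence very reasonable, and that it is nearly coherent with no member of $\mathcal E$.
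\end{proof}

For the second part we need a theorem of Raghavan and Shelah \cite{RaSh}: if $\lambda>\beth_\omega$ is regular, then for any family of fewer than $\gdl$ unbounded subsets of $\lambda$ there is one set which splits each of them into two unbounded pieces.

\begin{proof}[Proof of Theorem \ref{zfc}(2)]
Let $\mathcal E$ be a non-empty family of at most $\gdl$ uniform ultrafilters. We treat the pairs $(E,C)\in\mathcal E\times\mathcal C$ in $\gdl$ steps. We build a family $\mathcal B$ of unbounded sets, closed under finite intersections, and we add two generators at each step. So $|\mathcal B|<\gdl$ at every intermediate stage.

Given $(E,C)$, first split all the sets $\{\delta\in C:B\cap[\delta,\delta^C)\ne\emptyset\}$, $B\in\mathcal B$, by one subset of $C$. This gives two disjoint $C$-saturated sets, each meeting every member of $\mathcal B$ unboundedly. Add one which is not in $E$.

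Next we argue as in the existence proof of \cite[\S1]{Sh830}. Choose $f\in{}^\lambda\lambda$ such that for every $B\in\mathcal B$ there are unboundedly many $\alpha$ with $\min(B\setminus\alpha^C)<f(\alpha)$. Let $C'\subseteq C$ be a club of closure points of $f$. If such an $\alpha$ lies in the $C'$-block of $\delta$, then $B$ meets $[\delta^C,\delta^{C'})$. We may therefore add the complement of $\bigcup_{\delta\in C'}[\delta,\delta^C)$.

Any uniform ultrafilter extending the final family is weakly reasonable and is nearly coherent with no member of $\mathcal E$. So the weakly reasonable ultrafilters lie in more than $\gdl$ classes.

Each of these classes contains a reasonable ultrafilter. Indeed, let $D$ be weakly reasonable and let $x_\alpha$ be a point of $[\omega\cdot\alpha,\omega\cdot\alpha+\omega)$. The sequences $\langle x_\alpha:\alpha\in B\rangle$, $B\in D$, give a generating system for $\lim_Dx_\alpha$. The club $\{\delta:\omega\cdot\delta=\delta\}$ shows that this ultrafilter is nearly coherent with $D$.

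Finally, take weakly reasonable $D_n$, $n<\omega$, from distinct classes. Let $D=\lim_uD_n$, where $u$ is non-principal. Intersecting countably many clubs shows that $D$ is weakly reasonable, so by (F1) no quotient of $D$ is normal. For $f\in\cFl$ we have $D/f=\lim_uD_n/f$, and the $D_n/f$ are distinct. If $D/f$ were very reasonable, Lemma \ref{weakP} with $C=\lambda$ would give a member of $D/f$ lying in at most one $D_n/f$. This is impossible.
\end{proof}

\section{Remaining problems}

The inaccessibility of $\lambda$ is used essentially in Theorem \ref{main}: it bounds the number of histories at each level, and this is what keeps $\gdl$ small. We do not know what happens at successor cardinals.

\begin{problem}
Can the very reasonable ultrafilters on $\omega_1$ lie in exactly one near coherence class?
\end{problem}

\begin{problem}
Can the very reasonable ultrafilters on $\lambda$ lie in exactly $\lambda$, or exactly $\lambda^+$, near coherence classes?
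\end{problem}

Theorem \ref{zfc}(2) does not settle the weak form of \cite[Problem 4.3]{Sh830}. With the convention that local ultrafilters are non-principal, the following remains.

\begin{problem}
Is it consistent that every weakly reasonable ultrafilter on $\lambda$ has a reasonable quotient?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BS} A. Blass and S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic 33 (1987), 213--243.

\bibitem{CG} D. Chodounsk\'y and O. Guzm\'an, \emph{There are no P-points in Silver extensions}, Israel J. Math. 232 (2019), 759--773.

\bibitem{CGV} D. Chodounsk\'y, O. Guzm\'an and J. Verner, \emph{An easy proof that there may be no P-points}, arXiv:2608.26454.

\bibitem{Ku} K. Kunen, \emph{Weak P-points in $N^*$}, in: Topology (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai 23, North-Holland, 1980, 741--749.

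\bibitem{RaSh} D. Raghavan and S. Shelah, \emph{Two results on cardinal invariants at uncountable cardinals}, arXiv:1801.09369.

\bibitem{RS890} A. Ros{\l}anowski and S. Shelah, \emph{Reasonable ultrafilters, again}, Notre Dame J. Formal Logic 52 (2011), 113--147.

\bibitem{Shf} S. Shelah, \emph{Proper and improper forcing}, second edition, Springer, 1998.

\bibitem{Sh830} S. Shelah, \emph{The combinatorics of reasonable ultrafilters}, Fund. Math. 192 (2006), 1--23; arXiv:math/0407498.

\end{thebibliography}

\end{document}
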